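\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{com}{Comment}
\newcommand{\C}{{\bf C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Multipliers of quadratic polynomials beyond the unit disk:
a short proof of Levin's extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levin's theorem on the extension of the inverse
multiplier map of a hyperbolic component of the Mandelbrot set, and of his
bound $O(4^n/|p|)$ for the $p/q$-limb of a component of period $n$.
An explicit perturbation of the quadratic family reduces the holomorphic
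extension to the classical case of an attracting cycle. Univalence follows
from a count of zeros, and holds on a larger domain than in Levin's theorem.
\end{abstract}

\section{Introduction}

By the theorem of Douady, Hubbard and Sullivan (DHS)~\cite{DH1,DH2}, the
multiplier of the attracting cycle is a conformal coordinate on each
hyperbolic component of the Mandelbrot set, and identifies its closure with
the closed unit disk. Levin~\cite{L09} showed that this coordinate persists
on a larger domain, which depends only on the period, and deduced a uniform
bound for the size of limbs. We prove both results by a different and shorter
argument.

Here are the statements. Let $W$ be a hyperbolic component of period $n$ of
the family $f_c(z)=z^2+c$. Let $\rho_W$ be its multiplier map and
$\psi_W=\rho_W^{-1}$. Write $c(W,t)=\psi_W(e^{2\pi it})$; the point $c(W,0)$
is the root of $W$. Cut the plane along the parameter rays which land at the
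root, including the root itself. The part that contains $W$ is the {\em wake}
$W^*$. Put
$$C_n=200\,\frac{4^n}{n},\qquad
\Omega_n=\{\rho:\ |\rho|<2,\ \ |\rho-1|>C_n\log|\rho|\},$$
with $\log 0=-\infty$. The set $\Omega_n$ contains the closed unit disk
except for the point $1$.

\begin{theo}\label{ext}
Let $W$ be a hyperbolic component of period $n\ge1$.

(a) The map $\psi_W$ has a holomorphic extension to $\Omega_n$.

(b) Let $R_n=(2+2^{-n})\,n\log2$, and let $\tilde\Omega_n$ be $\Omega_n$ with
the points whose principal logarithm $L$ satisfies $|L-R_n|<R_n$ removed.
Then the extension maps $\tilde\Omega_n$ univalently into $W^*$.
\end{theo}

This is Theorem 4 of~\cite{L09} (we use the numbering of the arXiv version),
with the value $200$ for its absolute constant $B_0$.
Next, let $t=p/q\in[-1/2,1/2]\setminus\{0\}$ be in lowest terms. The
{\em limb} $L(W,t)$ is the part of the Mandelbrot set which the point $c(W,t)$
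separates from $W$. The following is Theorem 1 of~\cite{L09}, again with an
explicit constant.

\begin{theo}\label{limb}
For all such $W$ and $t$,
$$\diam L(W,t)\le 2300\,\frac{4^n}{|p|}.$$
\end{theo}

The main task is to show that multipliers of period $n$ have no critical
values in $\Omega_n$. Levin attaches a rational function to the cycle, uses an
identity for its image under a Ruelle operator, and estimates the integral of
its modulus between two equipotentials from above and from below. We use the
following observation instead. The map
$$g_c=h_c\circ f_c,\qquad h_c(z)=z+\eps\,(f_c^n(z)-z),$$
keeps every cycle of period $n$ of $f_c$, and changes its multiplier $\rho$ to
$$\varphi(\rho)=\rho\,\bigl(1+\eps(\rho-1)\bigr)^n,$$
{\em which is a function of $\rho$ alone}. For $|\eps|=4^{-n}/200$ the maps
$g_c$ form a Mandelbrot-like family. Wherever $|\varphi(\rho)|<1$, the DHS
theorem then says that $\varphi(\rho)$ is a local coordinate, and hence so is
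$\rho$. The inequality that defines $\Omega_n$ is what lets us choose the
argument of $\eps$ so that $|\varphi(\rho)|<1$.

Part (b) turns out not to need (a): it follows from the fact that $\rho_W$ has
only one zero in the wake. Away from $\rho=1$, this gives univalence on a
collar of width comparable to $2^{-n/2}$ around the unit disk, in place of
$n4^{-n}$. See Theorem~\ref{univ} and Corollary~\ref{better}.

The idea of making a cycle attracting by a polynomial-like perturbation is due
to Douady~\cite{Do}, who used it to count indifferent cycles. Our choice of
perturbation was suggested by Levin's use of $f_c^n$ as a test function in a
contour integral~\cite[\S3.4]{L09}. Levin extended his results for satellite
components in~\cite{L11}, where the scale $2^{-n/2}$ appears in a comparison
of two multipliers. As we recall it, Dezotti's thesis~\cite{De} treats Levin's
inequality by quadratic differentials; we have not been able to consult it.
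Critical values of multipliers are computed numerically in~\cite{BG}.

Apart from the DHS theorem and textbook material, we quote four results, stated
below as Facts~\ref{EL}--\ref{yoc}. Fact~\ref{DH} is the classical theorem on
Mandelbrot-like families. The other three are older results which are quoted in
the same form in~\cite{L09}. We do not revisit the application of
Theorem~\ref{ext} to non locally connected Julia sets given in~\cite[\S6]{L09}.

\subsection{Notations}

$M$ is the Mandelbrot set, and $B(a,r)$ is the open disk with center $a$ and
radius $r$. An $n$-cycle is a periodic orbit of exact period $n$. We write
$$G_c(z)=\lim_{k\to\infty}2^{-k}\log^+|f_c^k(z)|,\qquad
V_c(s)=\{z:\ G_c(z)<s\}.$$
For $s>G_c(0)$, the set $V_c(s)$ is a Jordan domain symmetric about $0$, and
$f_c:V_c(s)\to V_c(2s)$ is proper of degree two. The function
$c\mapsto G_c(c)=2G_c(0)$ is the Green function of the connected set
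$M$~\cite{DH1}, so its positive level sets are Jordan curves around $M$.

\section{The multiplier as a local coordinate}

An $n$-cycle of $f_{c_0}$ with multiplier $\rho_0\ne1$ continues
holomorphically to nearby parameters. Denote the continuation by $O(c)$ and
its multiplier by $\rho(c)$.

\begin{theo}\label{loc}
If $\rho_0\in\Omega_n$, then $\rho'(c_0)\ne0$.
\end{theo}

We need two bounds on the Green function.

\begin{fact}[{Eremenko--Levin~\cite[Theorem 1.6]{EL}}]\label{EL}
If $f_c$ has an $n$-cycle with multiplier $\rho$, then
$nG_c(0)\le\log^+|\rho|$.
\end{fact}

The second is a standard consequence of Koebe's theorems.

\begin{lem}\label{koebe}
Let $s>G_c(0)$ and $z\in\overline{V_c(s)}$. Then $|z|\le2e^s$, and
$B(z,u^2)\subset V_c(s+u)$ for every $u>0$.
\end{lem}

\begin{proof}
Let $\Phi$ be the inverse B\"ottcher map, so that $\Phi(w)\sim w$ at infinity
and $G_c(\Phi(w))=\log|w|$. The function
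$$F(\zeta)=\frac{e^s}{\Phi(e^s/\zeta)-z}=\zeta+O(\zeta^2)$$
is univalent in the unit disk. If $z\neq0$, it omits the value $-e^s/(2z)$,
since $-z\in\overline{V_c(s)}$. The one-quarter theorem gives $|z|\le2e^s$.
If $G_c(z')=s+v$ with $v\ge u$, the bound $|F(\zeta)|\le|\zeta|/(1-|\zeta|)^2$
at $|\zeta|=e^{-v}$ gives $|z'-z|\ge4\sinh^2(v/2)\ge u^2$.
\end{proof}

If an $n$-cycle of $f_c$ has $\log|\rho|<1/2$, then $G_c(c)<1$ by
Fact~\ref{EL}. Taking $s=1$ in the lemma, we get
\begin{equation}\label{six}
\log|\rho|<1/2\quad\Longrightarrow\quad
\text{$c$ and the cycle lie in $B(0,6)$.}
\end{equation}
This applies throughout $\Omega_n$, because
\begin{equation}\label{thin}
\log|\rho|<3/C_n\le 3/800\qquad\text{for }\rho\in\Omega_n.
\end{equation}

\section{Proof of Theorem~\ref{loc}}

\subsection{Mandelbrot-like families}

We recall the setting of~\cite{DH3}. A quadratic-like map is a proper
holomorphic map $g:U\to U'$ of degree two between topological disks
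$U\Subset U'$. Let $g_c:U_c\to U_c'$ be a family of such maps, with $c$ in a
topological disk $\Lambda$, and let $\mathcal U,\mathcal U'\subset\Lambda\times\C$
be the sets with fibers $U_c,U_c'$. The family is {\em analytic} if both sets
are homeomorphic over $\Lambda$ to $\Lambda\times B(0,1)$, the closure of
$\mathcal U$ in $\mathcal U'$ is proper over $\Lambda$, and
$(c,z)\mapsto(c,g_c(z))$ is a proper holomorphic map
$\mathcal U\to\mathcal U'$.

Let $M_g$ be the set of $c$ for which the critical orbit of $g_c$ stays in
$U_c$. It contains every $c$ for which $g_c$ has an attracting cycle. For
$c\in M_g$, the map $g_c$ is hybrid equivalent to $f_{\chi(c)}$ for a unique
$\chi(c)\in M$. The conjugacy is conformal in the interior of the filled Julia
set, so it preserves the multiplier of an attracting cycle.

\begin{fact}[{Douady--Hubbard~\cite[Chapter IV]{DH3}}]\label{DH}
Let $(g_c)_{c\in\Lambda}$ be an analytic family of quadratic-like maps with
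critical point $0$. Suppose that a Jordan curve $\Gamma\subset\Lambda$
encloses $M_g$, and that $g_c(0)$ winds once around $0$ as $c$ runs along
$\Gamma$. Then $\chi:M_g\to M$ is a homeomorphism.
\end{fact}

\subsection{The perturbed family}

Put $\eta=2^{-n}$ and $\Lambda=\{c:\ G_c(0)<\eta\}$. Let $\eps\in\C$ have
modulus $\eta^2/200=1/(nC_n)$, and let $h_c$ and $g_c=h_c\circ f_c$ be as in
the Introduction.

\begin{lem}\label{family}
The family $g_c:V_c(\eta)\to h_c(V_c(2\eta))$, $c\in\Lambda$, satisfies the
hypotheses of Fact~\ref{DH}.
\end{lem}

\begin{proof}
If $z\in V_c(3\eta)$, then $z\in V_c(3/2)$ and $f_c^n(z)\in V_c(3)$. By
Lemma~\ref{koebe}, $|f_c^n(z)-z|\le2e^3+2e^{3/2}<50$. Hence
\begin{equation}\label{close}
|h_c(z)-z|<\eta^2/4\qquad\text{on }V_c(3\eta).
\end{equation}

Let $z\in V_c(2\eta)$. Since $B(z,\eta^2)\subset V_c(3\eta)$, Cauchy's
estimate gives $|h_c'-1|\le1/2$ on $B(z,\eta^2/2)$, so $h_c$ is injective on
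this disk. By (\ref{close}), every point of $V_c(2\eta)$ with the same image
as $z$ lies in this disk. Thus $h_c$ is univalent on $V_c(2\eta)$.

Let $w\in\overline{V_c(\eta)}$. Since $B(w,\eta^2)\subset V_c(2\eta)$,
Rouch\'e's theorem and (\ref{close}) show that $w\in h_c(V_c(2\eta))$. So
$g_c$ is quadratic-like, with critical point $0$. The family is analytic,
because the curves $\partial V_c(\eta)$ and $\partial V_c(2\eta)$ move
holomorphically with $c$ (by the B\"ottcher coordinate), and
$(c,z)\mapsto(c,h_c(z))$, $z\in V_c(2\eta)$, is biholomorphic onto its image.

Finally, let $c\in\Lambda$ and $G_c(c)\ge3\eta/2$. As $g_c(0)=h_c(c)$ and
$c\in V_c(2\eta)$, we get from (\ref{close}) and Lemma~\ref{koebe} that
$$|g_c(0)-c|<\eta^2/4\le\dist(c,V_c(\eta))\le|c|.$$
Hence $g_c(0)\notin V_c(\eta)$, so the curve $\Gamma=\{G_c(c)=3\eta/2\}$
encloses $M_g$. The same inequalities show that along $\Gamma$ the point
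$g_c(0)$ winds around $0$ as often as $c$ does, that is, once.
\end{proof}

\subsection{The perturbed multiplier}

Let $\rho_0\in\Omega_n$. By Fact~\ref{EL} and (\ref{thin}),
$G_{c_0}(0)<3/(nC_n)<\eta$, so $c_0\in\Lambda$. At each point $b\in O(c)$,
$$h_c(b)=b,\qquad h_c'(b)=1+\eps(\rho(c)-1).$$
So $O(c)$ is an $n$-cycle of $g_c$ with multiplier $\varphi(\rho(c))$. Choose
the argument of $\eps$ to make $\eps(\rho_0-1)$ a negative real number. Then
$$|\varphi(\rho_0)|=|\rho_0|\Bigl(1-\frac{|\rho_0-1|}{nC_n}\Bigr)^n
\le|\rho_0|\,e^{-|\rho_0-1|/C_n}<1.$$
Thus, for $c$ near $c_0$, the cycle $O(c)$ is attracting for $g_c$. These $c$
belong to $M_g$, the point $\chi(c)$ lies in the hyperbolic component $H$
containing $\chi(c_0)$, and
$$\varphi(\rho(c))=\rho_H(\chi(c)).$$
The right-hand side is injective in $c$, by Fact~\ref{DH} and the DHS theorem.
Therefore $\rho(c)$ is injective near $c_0$, and $\rho'(c_0)\ne0$. \qed

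\section{Extension of the inverse multiplier}

\subsection{Holomorphic extension: proof of Theorem~\ref{ext}(a)}\label{cover}

For fixed $y$, the function $r\mapsto|re^{iy}-1|-C_n\log r$ decreases on
$(0,2]$ and is negative at $r=2$. So $\Omega_n$ is star-shaped about $0$. It
is also a whole component of the set $\{|\rho-1|>C_n\log|\rho|\}$, which is
how it is defined in~\cite{L09}.

Let $X$ be the set of pairs $(c,z)$ such that $z$ belongs to an $n$-cycle of
$f_c$ and $\rho(c,z):=(f_c^n)'(z)\in\Omega_n$. Since $1\notin\Omega_n$, this
is a Riemann surface with local coordinate $c$. By Theorem~\ref{loc}, the map
$\rho:X\to\Omega_n$ is locally biholomorphic.

It is also proper. Indeed, $X$ is bounded by (\ref{six}). Suppose that points
of $X$ tend to $(c,z)$ and their multipliers tend to a point of $\Omega_n$.
Then $z$ is a simple fixed point of $f_c^n$. If its period were smaller than
$n$, the same would hold for its unique continuation to nearby parameters.
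Hence $(c,z)\in X$.

So $\rho:X\to\Omega_n$ is a covering of a simply connected domain, and a
holomorphic section passes through each point of $X$. Let $\sigma$ be the
section with $\sigma(0)=(\psi_W(0),0)$. Its first coordinate agrees with
$\psi_W$ near $0$, and is the required extension. \qed

\begin{com}
Levin's main inequality, in the form given in~\cite[Theorem 3(a)]{L11}, now
follows: every $n$-cycle with $1<|\rho|<e$ satisfies
$$|\rho-1|\le C_n\bigl(\log|\rho|+7\,|\rho'/\rho|\bigr).$$
To see this, we may assume that $\delta=|\rho-1|-C_n\log|\rho|$ is positive,
so that $\rho\in\Omega_n$. Then $\rho e^w\in\Omega_n$ for
$|w|<\delta/(C_n+4)$. On the section through the given cycle, $c$ is a
holomorphic function of $w$ bounded by $6$. Cauchy's estimate gives
$|\rho/\rho'|\le6(C_n+4)/\delta\le7C_n/\delta$. (The version
in~\cite[Theorem 3]{L09} also records a dependence of the coefficients on $c$,
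which we neither use nor recover.)
\end{com}

\subsection{The wake}

\begin{fact}\label{wake}
Let $W$ be a hyperbolic component of period $n$.

(i) {\rm(\cite{H}, \cite[Theorem 7.2]{L96})} The points of the attracting
cycle, and hence $\rho_W$, continue holomorphically from $W$ to $W^*$. The
continued cycle is repelling on $W^*\setminus\overline W$.

(ii) {\rm(\cite[Remark 7.2]{L96} and \cite[Theorem 5.1]{LS})} Let $c$ be a
point of $\partial W^*$ other than the root. Every limit value of $\rho_W$ at
$c$ has a logarithm $L$ such that
$$|L|^2\le\frac{2\pi n\log2}{\alpha}\,\re L,\qquad\text{where }\
\alpha=\frac\pi2-\arctan\frac{(2^n-1)G_c(0)}{\pi}.$$
\end{fact}

Part (ii) is the Levin--Sodin form of Yoccoz's inequality, for a cycle of
rotation number zero in a disconnected Julia set.

\subsection{Univalent extension: proof of Theorem~\ref{ext}(b)}

Put
$$E_n=\{x+iy:\ x\ge0,\ \ x^2+y^2\le(4n\log2)\,x+2^{n+1}x^2\},\qquad
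D_n=\C\setminus\exp(E_n).$$
The set $E_n$ is given by $|y|\le y_n(x)$, where $y_n$ increases from $0$ to
$\infty$. So $D_n$ is a bounded star-shaped domain, and it contains the closed
unit disk except for the point $1$.

\begin{theo}\label{univ}
The map $\rho_W$ is a conformal isomorphism of
$\{c\in W^*:\ \rho_W(c)\in D_n\}$ onto $D_n$.
\end{theo}

\begin{proof}
We check that no limit value of $\rho_W$ at the boundary of $W^*$ lies in
$D_n$. At infinity, $\rho_W\to\infty$ by Fact~\ref{EL}. At the root, the limit
values form a connected set containing $1$, since $W^*$ is a Jordan domain on
the sphere (a slit plane if $n=1$). They are multipliers of fixed points of
one polynomial $f_c^n$, so this set is finite and equals $\{1\}$.

At any other boundary point, let $L=x+iy$ be as in Fact~\ref{wake}(ii). The
function $1/\alpha-\cot\alpha$ increases on $(0,\pi/2]$, so
$1/\alpha\le2/\pi+\cot\alpha$. Using $nG_c(0)\le x$, we get
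$$|L|^2\le(2n\log2)\,x\,\bigl(2+2^nG_c(0)\bigr)\le(4n\log2)\,x+2^{n+1}x^2,$$
that is, $L\in E_n$.

Hence $\rho_W:\rho_W^{-1}(D_n)\to D_n$ is proper, and it takes all values in
$D_n$ equally often, counting multiplicity. By Fact~\ref{wake}(i) and the DHS
theorem, it takes the value $0$ exactly once.
\end{proof}

This extends $\psi_W$ to a univalent map $D_n\to W^*$. The two extensions of
$\psi_W$ agree on $\Omega_n\cap D_n$, which is star-shaped. It remains to see
that $\tilde\Omega_n\subset D_n$. Let $\rho\in\tilde\Omega_n$ with $|\rho|>1$,
and let $L=x+iy$ be its principal logarithm. By (\ref{thin}),
$2^{n+1}x<2^{1-n}n\log2$. Therefore
$$|L|^2\ge2R_nx>(4n\log2)\,x+2^{n+1}x^2.$$
So neither $L$ nor any other logarithm of $\rho$ lies in $E_n$. \qed

\section{Size of limbs}

\subsection{Yoccoz's inequality}

Fix $W$ of period $n$ and $t=p/q\ne0$ as in the Introduction. Let
$K=L(W,t)\cup\{c(W,t)\}$; this is a connected subset of $W^*$. Put
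$$r=\frac{2n\log2}{q}.$$

\begin{fact}[Yoccoz, see~\cite{H}]\label{yoc}
For every $c\in K$, we have $\rho_W(c)=e^{2\pi it+w}$ for some $w$ with
$|w-r/2|\le r/2$. In particular, $|w|\le r$.
\end{fact}

\subsection{Proof of Theorem~\ref{limb}}

Let $d=2|t|/C_n$. Since $r/d=(200\log2)\,4^n/|p|$, it suffices to prove that
\begin{equation}\label{schwarz}
\diam K\le16\,r/d.
\end{equation}
As $M\subset\overline{B(0,2)}$, we may assume that $r<d$. For $|w|<d$,
$$|e^{2\pi it+w}-1|\ge4|t|-2d\ge2|t|>C_n\re w,$$
so $e^{2\pi it+w}\in\Omega_n$. In particular, $\rho_W(K)\subset\Omega_n$.

Let $b(c)$, $c\in W^*$, be the point of the continued cycle which equals $0$
at the center of $W$. On the connected set $W\cup K$, the maps
$c\mapsto(c,b(c))$ and $c\mapsto\sigma(\rho_W(c))$ are lifts of $\rho_W$ to
the covering $X$ of Subsection~\ref{cover}. They agree at the center, and
hence everywhere. Thus
\begin{equation}\label{inverse}
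c=\psi_W(\rho_W(c))\qquad\text{for }c\in K.
\end{equation}

The function $w\mapsto\psi_W(e^{2\pi it+w})-c(W,t)$ is holomorphic in
$B(0,d)$, vanishes at $0$, and is bounded by $8$ in view of (\ref{six}). By
the Schwarz lemma, (\ref{inverse}) and Fact~\ref{yoc}, we have
$|c-c(W,t)|\le8r/d$ on $K$. This proves (\ref{schwarz}). \qed

\medskip
Using $D_n$ in place of $\Omega_n$ improves the bound when $t$ is not too
small.

\begin{coro}\label{better}
$\displaystyle\diam L(W,t)\le
\frac{23\,n}{|p|}\,\max\Bigl\{2^{n/2},\frac{n}{|t|}\Bigr\}$.
\end{coro}

\begin{proof}
Take $d=\min\{2^{-n/2}|t|,\ t^2/n\}\le1/4$. For $|w|<d$, every logarithm
$x+iy$ of $e^{2\pi it+w}$ has $x<d$ and $|y|>5|t|$. Since
$(4n\log2)\,d+2^{n+1}d^2<5t^2$, it follows that $e^{2\pi it+w}\in D_n$. If
$r<d$, Theorem~\ref{univ} gives (\ref{inverse}). So (\ref{schwarz}) holds with
this $d$, by the same use of the Schwarz lemma.
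\end{proof}

\end{document}
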